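\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{criterion}{Eigenvalue Criterion}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Shadowing and the Cotangent Space]
{Shadowing and the Cotangent Space of a Compact Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

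\begin{abstract}
We give a short proof of Peng's characterization of the endomorphisms
of compact Hausdorff groups that have shadowing. We show directly that
an endomorphism has shadowing if and only if its action on the complex
cotangent space at the identity has no eigenvalue of modulus one. The
argument takes place in one Lie quotient at a time and is the same for
all compact groups.

The reduction to the identity component, the criterion for connected
abelian groups, and the criterion for general connected groups then
follow by computing the cotangent space, with no further use of
pseudo-orbits.
\end{abstract}

\maketitle

\section{Introduction}

A dynamical system has shadowing if a sequence that obeys the dynamics
up to a small error at each step always stays close to a true orbit.
The books \cite{AH,Pilyugin} cover the metric theory, and \cite{GM}
treats compact Hausdorff spaces.

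For group endomorphisms, shadowing is tied to hyperbolicity. Aoki
\cite{Aoki} established this for automorphisms of solenoids, and Aoki
and Dateyama \cite{AD} analysed automorphisms of compact metrizable
groups. Peng \cite{PengLC} showed that an endomorphism of a Lie group
has shadowing precisely when its differential has no eigenvalue of
modulus one. In \cite{Peng} he settled the problem for all endomorphisms
of compact groups, in three results restated below as Theorems~A, B
and~C.

The proof in \cite{Peng}, which is the only earlier one we know,
decomposes the group and studies the dynamics of each piece. Totally
disconnected groups, solenoids, full shifts and semisimple Lie groups
are treated separately. Shadowing is then carried through quotients,
extensions, inverse limits, natural extensions and stable images. The
solenoidal case rests on Aoki's theorem, and Theorem~A rests on
Theorem~C and two lemmas from \cite{AD}.

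The present paper replaces all of these steps by one local argument.
The difficulty in linearizing an endomorphism $\alpha$ of a compact
group $G$ is that $\alpha$ need not descend to any nontrivial Lie
quotient $H$ of $G$. It does, however, always descend to a
\emph{relation} on $H$. This relation is a closed subgroup of
$H\times H$, so it has a Lie algebra, and we linearize it instead. No
theorem on shadowing is quoted in the proofs. We use the Peter--Weyl
theorem, Pontryagin duality, elementary Lie theory and the contraction
principle. The structure theorem for compact connected groups appears
only in Theorem~C, whose statement requires it.

\subsection{Main results}

Let $\Omega(G)$ be the complex cotangent space of $G$ at the identity,
that is, the union of the complexified cotangent spaces of the Lie
quotients of $G$ (Definition~\ref{def:cotangent}). An endomorphism
$\alpha$ acts on $\Omega(G)$ by a linear map $\alpha^*$. We call a
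complex number of modulus one \emph{unimodular}.

\begin{criterion}[see Theorem~\ref{thm:criterion}]
An endomorphism $\alpha$ of a compact group has shadowing if and only if
$\alpha^*$ has no unimodular eigenvalue.
\end{criterion}

If there is such an eigenvalue, errors chosen in resonance with it
accumulate. If there is none, the linearized tracing equation in a Lie
quotient has a bounded right inverse, and the contraction principle
solves the nonlinear equation. Peng's three theorems follow.

\begin{theoremA}[see Theorem~\ref{thm:A}]
For an endomorphism $\alpha$ of a compact group $G$ with identity
component $G_0$, shadowing of $\alpha$ is equivalent to shadowing of
$\alpha|_{G_0}$.
\end{theoremA}

The reason is that $G$ and $G_0$ have the same cotangent space.

For an endomorphism $\beta$ of a compact connected abelian group $A$,
let $T_\Q$ be the linear extension of $\chi\mapsto\chi\circ\beta$ to
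$\widehat A_\Q:=\widehat A\otimes_\Z\Q$. A finite-dimensional
$T_\Q$-invariant subspace $W$ is \emph{hyperbolic} if no complex
eigenvalue of $T_\Q|_W$ is unimodular.

\begin{theoremB}[see Theorem~\ref{thm:B}]
An endomorphism $\beta$ of a compact connected abelian group $A$ has
shadowing if and only if all finite-dimensional $T_\Q$-invariant
subspaces of $\widehat A_\Q$ are hyperbolic.
\end{theoremB}

Here the cotangent space is the complexification of $\widehat A_\Q$.

For an endomorphism $\alpha$ of a compact connected group $G$, put
\[
K:=\bigcap_{n\geq0}\alpha^n(G),\qquad A:=Z(K)_0,\qquad S:=[K,K].
\]
The group $S/Z(S)$ is a product $\prod_{i\in I}S_i$ of simple Lie
groups. The $i$-th coordinate of the endomorphism induced on it depends
on a single coordinate $\tau(i)$, and $\tau:I\to I$ is injective
(Lemma~\ref{lem:index}). Let $T_\Q$ be the map attached to $\alpha|_A$.

\begin{theoremC}[see Theorem~\ref{thm:C}]
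An endomorphism $\alpha$ of a compact connected group has shadowing if
and only if all finite-dimensional $T_\Q$-invariant subspaces of
$\widehat A_\Q$ are hyperbolic and $\tau$ has no periodic point.
\end{theoremC}

Modulo a subspace on which $\alpha^*$ is locally nilpotent, $\Omega(G)$
is the direct sum of $\Omega(A)$ and the spaces $\Omega(S_i)$. The map
$\alpha^*$ moves the latter isometrically according to $\tau$.

Several ingredients have earlier sources. For compact Lie groups the
Eigenvalue Criterion is contained in \cite{PengLC}, where sufficiency is
also proved by a contraction in exponential coordinates. Solving the
tracing equation in a space of bounded sequences is a classical method
\cite{MS,CLP}, and the last step of Lemma~\ref{lem:solve} is the usual
proof of local surjectivity, as in \cite{Graves}. Summable convolution
inverses were used to trace pseudo-orbits of algebraic actions in
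\cite{Meyerovitch}. Lemma~\ref{lem:markov} is a one-sided form of the
finite type argument of Kitchens and Schmidt \cite{KS}. The use of
one-parameter subgroups, and their lifting, is standard \cite{HM}.
Lemma~\ref{lem:index} and the use of the Killing form follow
\cite{Peng}. Our contribution is the criterion for arbitrary compact
groups and its proof through linearized relations.

Section~\ref{sec:pre} fixes notation and defines $\Omega(G)$.
Section~\ref{sec:criterion} proves the criterion and contains all of the
dynamics. Theorem~A is deduced in Section~\ref{sec:component}, and
Theorems~B and~C in Section~\ref{sec:connected}.

\section{Preliminaries}\label{sec:pre}

Groups are Hausdorff, homomorphisms are continuous, and composition is
often written as juxtaposition. We write $e$ for the identity element,
$Z(G)$ for the centre and $\End(G)$ for the set of endomorphisms of $G$.
Lie groups may be disconnected or finite. The Lie algebra of $H$ is
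$\mathfrak h$, and $\log$ is the local inverse of $\exp$ near $e$.

\subsection{Shadowing}

\begin{definition}
Let $G$ be a compact group, $\alpha\in\End(G)$, and let $U,V$ be
neighbourhoods of $e$. A \emph{$V$-pseudo-orbit} is a sequence
$(x_n)_{n\geq0}$ with $x_{n+1}\in\alpha(x_n)V$ for all $n$. A point $x$
\emph{$U$-shadows} it if $\alpha^n(x)^{-1}x_n\in U$ for all $n$. We say
that $\alpha$ has \emph{shadowing} if for each $U$ one can choose $V$ so
that each $V$-pseudo-orbit is $U$-shadowed by some point.
\end{definition}

\subsection{Compact groups and Lie quotients}

A \emph{Lie quotient} of a compact group $G$ is a surjective
homomorphism $\pi:G\to H$ onto a Lie group. By the Peter--Weyl theorem,
every neighbourhood of $e$ contains the kernel of a Lie quotient.

A Lie group has no small subgroups: some neighbourhood of $e$ contains
no nontrivial subgroup. A closed subgroup $R$ of a Lie group is an
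embedded Lie subgroup, so $\log r$ lies in its Lie algebra $\mathfrak r$
for all $r\in R$ near $e$. The cosets of $R$ form a manifold, and the
projection onto it is a submersion whose differential at $e$ has kernel
$\mathfrak r$.

A nonempty family of closed subgroups of a compact Lie group $H$ has a
minimal member: minimize the dimension, and then the number of
components. In particular, decreasing sequences of closed subgroups
stabilize. Now let $\sigma:G\to H$ be a homomorphism, and let $(N_j)$ be
a downward directed family of closed subgroups of $G$ with intersection
$N$. Compactness gives $\bigcap_j\sigma(N_j)=\sigma(N)$, and therefore
\begin{equation}\label{eq:dcc}
\sigma(N_j)=\sigma(N)\quad\text{for some }j.
\end{equation}

\subsection{The cotangent space}

Let $L(G)$ be the set of homomorphisms $X:\R\to G$. For a homomorphism
$\pi$ from $G$ to a compact Lie group $H$, define
$d\pi:L(G)\to\mathfrak h$ by $\pi(X(t))=\exp(t\,d\pi(X))$.

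\begin{lemma}\label{lem:lift}
If $G$ is compact, the image of $d\pi$ is the Lie algebra of $\pi(G)$.
\end{lemma}

\begin{proof}
One inclusion is clear. Let $Y$ belong to the Lie algebra of $\pi(G)$.
The closure $E$ of $\exp(\R Y)$ is a torus in $\pi(G)$, so it is
topologically generated by one element $\pi(g)$. The closed subgroup $C$
generated by $g$ is abelian and $\pi(C)=E$. Thus $\widehat E$ embeds in
the discrete group $\widehat C$. Since $\widehat\R\cong\R$ is divisible,
the homomorphism $\widehat E\to\widehat\R$ dual to $t\mapsto\exp(tY)$
extends to $\widehat C$. The dual of the extension is a homomorphism
$X:\R\to C$ with $d\pi(X)=Y$.
\end{proof}

\begin{definition}\label{def:cotangent}
The \emph{cotangent space} $\Omega(G)$ of a compact group $G$ is the set
of all functions
\[
\xi=\varphi\circ d\pi:L(G)\to\C,
\]
where $\pi$ is a homomorphism from $G$ to a compact Lie group $H$ and
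$\varphi:\mathfrak h\to\C$ is $\R$-linear.
\end{definition}

This is a complex vector space, because functions defined by $\pi_1$ and
$\pi_2$ can both be defined by $(\pi_1,\pi_2)$. We may always take $\pi$
surjective. In that case Lemma~\ref{lem:lift} shows that $\xi=0$ only if
$\varphi=0$. A homomorphism $f:G_1\to G_2$ induces the linear map
\[
f^*:\Omega(G_2)\to\Omega(G_1),\qquad (f^*\xi)(X)=\xi(fX),
\]
and $(fg)^*=g^*f^*$. For a compact Lie group $H$ we have
$\Omega(H)=\Hom_\R(\mathfrak h,\C)$. We put no topology on $\Omega(G)$,
and an eigenvalue always means one with a nonzero eigenvector.

\section{Eigenvalues and shadowing}\label{sec:criterion}

In this section $G$ is any compact group and $\alpha\in\End(G)$. To a
Lie quotient $\pi:G\to H$ we attach the closed subgroup
\[
R:=\{(\pi(x),\pi\alpha(x)):x\in G\}\leq H\times H.
\]
By Lemma~\ref{lem:lift}, its Lie algebra $\mathfrak r$ consists of the
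pairs $(d\pi(X),d\pi(\alpha X))$ with $X\in L(G)$. Hence, for
$\xi=\varphi\circ d\pi$ and $\lambda\in\C$,
\begin{equation}\label{eq:eigen}
\alpha^*\xi=\lambda\xi
\quad\Longleftrightarrow\quad
\varphi(u')=\lambda\varphi(u)\text{ for all }(u,u')\in\mathfrak r.
\end{equation}

\subsection{Resonance}

\begin{proposition}\label{prop:necessity}
If $\alpha^*$ has a unimodular eigenvalue $\lambda$, then $\alpha$ does
not have shadowing.
\end{proposition}

\begin{proof}
Let $\xi=\varphi\circ d\pi$ be an eigenvector, where $\pi:G\to H$ is a
Lie quotient. After scaling, $\xi(X)=1$ for some $X\in L(G)$. Put
$Y:=d\pi(X)$ and $\psi:=\varphi\circ\log$. The derivative
$\partial_t\psi(h\exp tY)$ is continuous near $(h,t)=(e,0)$, and its
value at that point is $\varphi(Y)=1$. So there are $t_0>0$ and a
neighbourhood $O$ of $e$ in $H$ such that $\psi$ is bounded on $O$ and
\begin{equation}\label{eq:drift}
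|\psi(h\exp tY)-\psi(h)-t|\leq|t|/4
\qquad(h\in O,\ |t|\leq t_0).
\end{equation}
Shrink $O$ so that $(\log h,\log h')\in\mathfrak r$ for all
$(h,h')\in R\cap(O\times O)$, and put
$U:=\pi^{-1}(O)\cap(\pi\alpha)^{-1}(O)$. By \eqref{eq:eigen},
\begin{equation}\label{eq:local}
\psi(\pi\alpha(g))=\lambda\psi(\pi(g))\qquad(g\in U).
\end{equation}

Given any neighbourhood $V$ of $e$, choose $0<\delta\leq t_0$ with
$X([-\delta,\delta])\subseteq V$. Define a $V$-pseudo-orbit by
\[
x_0:=e,\qquad x_{n+1}:=\alpha(x_n)X(\delta c_n),
\qquad\text{where }c_n:=\re\lambda^{n+1}.
\]
Suppose that $x$ $U$-shadows it. The points $g_n:=\alpha^n(x)^{-1}x_n$
lie in $U$ and satisfy $g_{n+1}=\alpha(g_n)X(\delta c_n)$. The numbers
$z_n:=\psi(\pi(g_n))$ are therefore bounded, and \eqref{eq:drift} and
\eqref{eq:local} give $|z_{n+1}-\lambda z_n-\delta c_n|\leq\delta/4$.
Multiplying by $\lambda^{-n-1}$ and taking real parts, we get
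\[
\re(\lambda^{-n-1}z_{n+1})-\re(\lambda^{-n}z_n)
\geq\delta\bigl(c_n^2-\tfrac14\bigr).
\]
The averages of $c_n^2=\frac12(1+\re\lambda^{2n+2})$ tend to $1$ if
$\lambda^2=1$, and to $\frac12$ otherwise. Summing over $n$ shows that
$(z_n)$ is unbounded, a contradiction.
\end{proof}

\subsection{Markov quotients}

Call a Lie quotient $\pi:G\to H$ \emph{Markov} if every sequence
$(h_n)_{n\geq0}$ with $(h_n,h_{n+1})\in R$ for all $n$ has the form
$h_n=\pi\alpha^n(x)$ for some $x\in G$.

\begin{lemma}\label{lem:markov}
Every neighbourhood of $e$ in $G$ contains the kernel of a Markov
quotient.
\end{lemma}

\begin{proof}
Take a Lie quotient $\sigma$ whose kernel lies in the neighbourhood, and
put $N_k:=\bigcap_{0\leq j<k}\ker(\sigma\alpha^j)$ for $k\geq1$. Since
$\alpha(N_{k+1})\subseteq N_k$, the closed subgroups
$\sigma\alpha^k(N_k)$ of $\sigma(G)$ decrease. They are thus constant
for $k\geq m$, for some $m\geq1$. Let $\pi$ be the map
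$(\sigma,\sigma\alpha,\dots,\sigma\alpha^{m-1})$ onto its image. Its
kernel is $N_m\subseteq\ker\sigma$.

Let $(h_n,h_{n+1})\in R$ for all $n$. By compactness it suffices to
find, for each $n$, a point $x$ with $\pi\alpha^j(x)=h_j$ for
$0\leq j\leq n$. For $n=0$ this is clear. Given such an $x$ for $n$,
choose $y$ with $(\pi(y),\pi\alpha(y))=(h_n,h_{n+1})$. Then
$\alpha^n(x)^{-1}y\in N_m$, so the choice of $m$ gives $c\in N_{m+n}$
with
\[
\sigma\alpha^{m+n}(c)=\sigma\alpha^m\bigl(\alpha^n(x)^{-1}y\bigr).
\]
For $j\leq n$ we have $\alpha^j(c)\in N_m$, so $\pi\alpha^j(xc)=h_j$.
The points $\alpha^n(xc)$ and $y$ have the same image under $\pi$ and
under $\sigma\alpha^m$, hence also under $\pi\alpha$. Thus
$\pi\alpha^{n+1}(xc)=h_{n+1}$, which completes the induction.
\end{proof}

\subsection{A difference equation}

\begin{lemma}\label{lem:solve}
Let $F$ be a $C^1$ map from a neighbourhood of the origin in
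$\R^p\times\R^p$ to $\R^q$, with $F(0,0)=0$ and with differential
$(u,u')\mapsto B_0u+B_1u'$ at the origin. Suppose that
$M(z):=B_0+zB_1$ maps $\C^p$ onto $\C^q$ whenever $|z|=1$. Then for each
$\varepsilon>0$ there is $\delta>0$ such that, whenever $|w_n|<\delta$
for all $n\geq0$, the system
\[
F(u_n,u_{n+1})=w_n\qquad(n\geq0)
\]
has a solution with $|u_n|<\varepsilon$ for all $n$.
\end{lemma}

\begin{proof}
We may assume $q>0$. On the unit circle, $M(z)$ has the smooth right
inverse
\[
Q(z):=M(z)^\dagger\bigl(M(z)M(z)^\dagger\bigr)^{-1}
=\sum_{k\in\Z}Q_kz^k,
\]
where $\dagger$ is the conjugate transpose. Smoothness gives
$\sum_k\|Q_k\|<\infty$, and the $Q_k$ are real because
$Q(\bar z)=\overline{Q(z)}$. Comparing coefficients in $MQ=1$ shows that
$B_0Q_k+B_1Q_{k-1}$ is the identity for $k=0$ and is zero otherwise.
Therefore
\[
(\Lambda y)_n:=\sum_{k\in\Z}Q_ky_{n+k}
\]
defines a bounded operator
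$\Lambda:\ell^\infty(\Z,\R^q)\to\ell^\infty(\Z,\R^p)$ with
\[
B_0(\Lambda y)_n+B_1(\Lambda y)_{n+1}=y_n.
\]

Write $F(u,u')=B_0u+B_1u'+\rho(u,u')$, and put
$\Phi(y)_n:=\rho\bigl((\Lambda y)_n,(\Lambda y)_{n+1}\bigr)$. The
differential of $\rho$ is continuous and vanishes at the origin. So
there is $r>0$ with $\|\Lambda\|r<\varepsilon$ such that $\Phi$ is
defined and $\frac12$-Lipschitz on the ball $\|y\|\leq r$. Take
$\delta:=r/2$, and set $w_n:=0$ for $n<0$. Since $\Phi(0)=0$, the map
$y\mapsto w-\Phi(y)$ is a contraction of this ball into itself. If $y$
is its fixed point, then $u:=\Lambda y$ satisfies $\|u\|<\varepsilon$
and $F(u_n,u_{n+1})=y_n+\Phi(y)_n=w_n$.
\end{proof}

\subsection{Proof of the criterion}

\begin{theorem}\label{thm:criterion}
The endomorphism $\alpha$ has shadowing if and only if $\alpha^*$ has no
unimodular eigenvalue on $\Omega(G)$.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:necessity}. Assume that $\alpha^*$
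has no unimodular eigenvalue, and let $U$ be an open neighbourhood of
$e$. By Lemma~\ref{lem:markov} there is a Markov quotient $\pi:G\to H$
with $\ker\pi\subseteq U$. Identify $\mathfrak h$ with $\R^p$. The
compact set $\pi(G\setminus U)$ misses $e$, so there is $\varepsilon>0$
such that
\begin{equation}\label{eq:epsilon}
\pi^{-1}(\exp u)\subseteq U\qquad(|u|<\varepsilon).
\end{equation}

Let $\kappa$ be an $\R^q$-valued chart on the manifold of cosets
$R\backslash(H\times H)$ that sends the coset $R$ to $0$. For small
$u,u'\in\mathfrak h$ put
\[
F(u,u'):=\kappa\bigl(R\cdot(\exp u,\exp u')\bigr).
\]
The differential $(u,u')\mapsto B_0u+B_1u'$ of $F$ at the origin is
surjective and has kernel $\mathfrak r$.

We check the hypothesis of Lemma~\ref{lem:solve}. If it fails, then
$\eta(B_0+\lambda B_1)=0$ for some unimodular $\lambda$ and some nonzero
linear functional $\eta$ on $\C^q$. The map
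$\varphi:=\eta B_1:\mathfrak h\to\C$ then satisfies
\[
\eta(B_0u+B_1u')=\varphi(u')-\lambda\varphi(u)
\qquad(u,u'\in\mathfrak h).
\]
The left side is not identically zero, so $\varphi\neq0$ and hence
$\varphi\circ d\pi\neq0$. The left side vanishes on $\mathfrak r$, so by
\eqref{eq:eigen} $\lambda$ is an eigenvalue of $\alpha^*$. This
contradicts our assumption.

Let $\delta$ be given by Lemma~\ref{lem:solve}. Let $V$ be the set of
$v\in G$ for which $\kappa(R\cdot(e,\pi(v)))$ is defined and has norm
less than $\delta$; this is a neighbourhood of $e$. Consider a
pseudo-orbit $x_{n+1}=\alpha(x_n)v_n$ with $v_n\in V$. The lemma,
applied to $w_n:=\kappa(R\cdot(e,\pi(v_n)))$, yields
$u_n\in\mathfrak h$ with $|u_n|<\varepsilon$ and
\[
R\cdot(\exp u_n,\exp u_{n+1})
=R\cdot(e,\pi(v_n))
=R\cdot(\pi(x_n),\pi(x_{n+1})).
\]
The second equality holds because $(\pi(x_n),\pi\alpha(x_n))\in R$.
Consequently the points $h_n:=\pi(x_n)\exp(-u_n)$ satisfy
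$(h_n,h_{n+1})\in R$. As $\pi$ is Markov, there is $x\in G$ with
$h_n=\pi\alpha^n(x)$ for all $n$. Then
$\pi(\alpha^n(x)^{-1}x_n)=\exp u_n$, and $x$ $U$-shadows $(x_n)$ by
\eqref{eq:epsilon}.
\end{proof}

\section{The identity component}\label{sec:component}

It remains to compute cotangent spaces. The next lemma is used both for
Theorem~A and for Theorem~C.

\begin{lemma}\label{lem:functor}
Let $f:G\to K$ be a homomorphism of compact groups.
\begin{enumerate}
\item If $f$ is surjective, then $f^*$ is injective.
\item If $\ker f$ is totally disconnected, then $f^*$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\pi$ is a Lie quotient of $K$, then $\pi f$ is a Lie quotient of
$G$. So $f^*(\varphi\circ d\pi)=\varphi\circ d(\pi f)$ vanishes only if
$\varphi=0$.

(2) Let $\varphi\circ d\sigma\in\Omega(G)$. The group $\sigma(\ker f)$
is finite, since $\ker f$ is profinite and Lie groups have no small
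subgroups. As $\pi$ ranges over the Lie quotients of $K$, the groups
$\ker(\pi f)$ form a downward directed family with intersection
$\ker f$. By \eqref{eq:dcc}, $\sigma(\ker(\pi f))$ is finite for some
$\pi$. The first projection of the Lie group $(\pi f,\sigma)(G)$ then
has finite kernel, so it is injective on the Lie algebra. Hence
$d\sigma=D\circ d(\pi f)$ for some linear map $D$, and
$\varphi\circ d\sigma=f^*(\varphi D\circ d\pi)$.
\end{proof}

\begin{theorem}\label{thm:A}
For every compact group $G$ and every $\alpha\in\End(G)$, shadowing of
$\alpha$ is equivalent to shadowing of $\alpha|_{G_0}$.
\end{theorem}

\begin{proof}
Let $\iota:G_0\to G$ be the inclusion. The map $\iota^*$ is surjective
by Lemma~\ref{lem:functor}(2), and it is injective because
$L(G_0)=L(G)$. Since $\iota^*\alpha^*=(\alpha|_{G_0})^*\iota^*$, the
maps $\alpha^*$ and $(\alpha|_{G_0})^*$ have the same eigenvalues. Apply
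Theorem~\ref{thm:criterion}.
\end{proof}

\section{Connected compact groups}\label{sec:connected}

\subsection{Abelian groups}

\begin{theorem}\label{thm:B}
For an endomorphism $\beta$ of a compact connected abelian group $A$,
the following are equivalent:
\begin{enumerate}
\item $\beta$ has shadowing;
\item $\beta^*$ has no unimodular eigenvalue;
\item all finite-dimensional $T_\Q$-invariant subspaces of
$\widehat A_\Q$ are hyperbolic.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:criterion} gives (1)$\Leftrightarrow$(2). Identify the
Lie algebra of the circle group $\T$ with $\R$, and consider
\[
\widehat A_\Q\otimes_\Q\C=\widehat A\otimes_\Z\C
\longrightarrow\Omega(A),
\qquad\chi\otimes c\longmapsto c\,d\chi.
\]
This map intertwines $T_\Q\otimes1$ and $\beta^*$. It is surjective
because every Lie quotient of $A$ is a torus. Since $\widehat A$ is
torsion-free, any tensor can be written as
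$\sum_{j=1}^r\chi_j\otimes c_j$ with $\chi_1,\dots,\chi_r$ independent
over $\Z$. By duality $(\chi_1,\dots,\chi_r):A\to\T^r$ is then
surjective, so the $d\chi_j$ are independent over $\C$ by
Lemma~\ref{lem:lift}. Thus the map is also injective. In particular,
(2) implies (3).

Conversely, let $\sum_jv_j\otimes c_j$ be an eigenvector of
$T_\Q\otimes1$ with eigenvalue $\lambda$. We may assume that the $c_j$
are independent over $\Q$. Choose $\Q$-linear maps $f_k:\C\to\Q$ with
$f_k(c_k)=1$ and $f_k(c_j)=0$ for $j\neq k$. Applying $1\otimes f_k$ to
the eigenvalue equation gives
\[
T_\Q v_k=\sum_jf_k(\lambda c_j)v_j.
\]
The $v_j$ therefore span a finite-dimensional invariant subspace $W$,
and $\lambda$ is an eigenvalue on $W\otimes_\Q\C$. So (3) implies (2).
\end{proof}

\begin{remark}
One cannot use tangent vectors in place of cotangent vectors in
Theorem~\ref{thm:criterion}. The shift on $\T^\Z$ fixes the diagonal
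one-parameter subgroup. On $\Omega(\T^\Z)\cong\C[z,z^{-1}]$, however, it
acts as multiplication by $z$. This map has no eigenvalue, so the shift
has shadowing.
\end{remark}

\subsection{Products of simple Lie groups}

\begin{lemma}\label{lem:product}
For a product $P=\prod_{i\in I}G_i$ of compact groups with projections
$p_i$, the maps $p_i^*$ give an isomorphism
$\bigoplus_{i\in I}\Omega(G_i)\to\Omega(P)$.
\end{lemma}

\begin{proof}
Let $\iota_i:G_i\to P$ be the inclusions. The composite $\iota_j^*p_i^*$
is the identity for $i=j$ and is zero otherwise, which gives
injectivity. Let $\xi=\varphi\circ d\pi\in\Omega(P)$. As Lie groups have
no small subgroups, $\pi$ is trivial on $\prod_{i\notin J}G_i$ for some
finite $J$. Hence $\pi(x)=\prod_{i\in J}\pi\iota_ip_i(x)$, and
differentiation gives $\xi=\sum_{i\in J}p_i^*\iota_i^*\xi$.
\end{proof}

For the rest of this subsection, $\gamma$ is a surjective endomorphism
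of $P=\prod_{i\in I}S_i$, where the $S_i$ are compact connected simple
Lie groups with trivial centre. Such groups are nonabelian and have no
nontrivial proper closed normal subgroup.

\begin{lemma}\label{lem:index}
There are an injection $\tau:I\to I$ and isomorphisms
$\theta_i:S_{\tau(i)}\to S_i$ with $p_i\gamma=\theta_ip_{\tau(i)}$ for
all $i\in I$.
\end{lemma}

\begin{proof}
The surjection $p_i\gamma$ sends the factors of $P$ to pairwise
commuting closed normal subgroups of $S_i$, which together generate a
dense subgroup. So exactly one factor $S_{\tau(i)}$ has nontrivial
image, and by simplicity the restriction $\theta_i$ to that factor is an
isomorphism. The formula holds on each factor, hence on $P$. If
$\tau(i)=\tau(j)$, then $\ker(p_i\gamma)=\ker(p_j\gamma)$. As $\gamma$
is surjective, this gives $\ker p_i=\ker p_j$, so $i=j$.
\end{proof}

\begin{proposition}\label{prop:simple}
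The map $\gamma^*$ has a unimodular eigenvalue if and only if $\tau$ has
a periodic point.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:product} and~\ref{lem:index},
$\Omega(P)=\bigoplus_i\Omega(S_i)$, and $\gamma^*$ maps the $i$-th
summand onto the $\tau(i)$-th by $\theta_i^*$. Give each summand the
Hermitian inner product induced by the negative of the Killing form, and
make distinct summands orthogonal. Isomorphisms preserve Killing forms
and $\tau$ is injective, so $\gamma^*$ preserves norms. All of its
eigenvalues are therefore unimodular.

The support of an eigenvector is a finite nonempty set $J\subseteq I$
with $\tau(J)=J$, so it consists of periodic points. Conversely, the
summands indexed by a periodic orbit span a nonzero finite-dimensional
invariant subspace, which contains an eigenvector.
\end{proof}

\subsection{The general case}

Let $G$ be compact and connected, let $\alpha\in\End(G)$, and put
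$K:=\bigcap_{n\geq0}\alpha^n(G)$. As this is a decreasing intersection
of compact connected groups, $K$ is connected and $\alpha(K)=K$. Write
$\beta:=\alpha|_K$.

\begin{lemma}\label{lem:stable}
The maps $\alpha^*$ and $\beta^*$ have the same nonzero eigenvalues.
\end{lemma}

\begin{proof}
The restriction map $\Omega(G)\to\Omega(K)$ intertwines $\alpha^*$ and
$\beta^*$, and it is surjective by Lemma~\ref{lem:functor}(2). Let $N$
be its kernel and let $\xi=\varphi\circ d\pi\in N$. By
Lemma~\ref{lem:lift}, $\varphi$ vanishes on the Lie algebra of $\pi(K)$.
By \eqref{eq:dcc}, $\pi\alpha^n(G)=\pi(K)$ for some $n$, and so
$(\alpha^*)^n\xi=\varphi\circ d(\pi\alpha^n)=0$.

Thus $\alpha^*$ is locally nilpotent on $N$, and $\alpha^*-\lambda$ is
bijective on $N$ for every $\lambda\neq0$. It is then injective on
$\Omega(G)$ if and only if it is injective on
$\Omega(G)/N\cong\Omega(K)$.
\end{proof}

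Put $A:=Z(K)_0$ and $S:=[K,K]$. The structure theorem for compact
connected groups \cite[Chapter~9]{HM} states that $S$ is closed, that
$K=AS$, that $A\cap S$ and $Z(S)$ are totally disconnected, and that
$P:=S/Z(S)$ is a product $\prod_{i\in I}S_i$ of compact connected simple
Lie groups with trivial centre.

A surjective endomorphism maps the centre into itself and the commutator
subgroup onto itself. Hence $\beta(A)\subseteq A$, $\beta(S)=S$, and
$\beta$ induces a surjective endomorphism $\gamma$ of $P$. Let $T_\Q$ be
attached to $\beta|_A$, and let $\tau$ be attached to $\gamma$ by
Lemma~\ref{lem:index}.

\begin{theorem}\label{thm:C}
The endomorphism $\alpha$ has shadowing if and only if both of the
following hold:
\begin{enumerate}
\item all finite-dimensional $T_\Q$-invariant subspaces of
$\widehat A_\Q$ are hyperbolic;
\item $\tau$ has no periodic point.
\end{enumerate}
\end{theorem}

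\begin{proof}
The multiplication map $A\times S\to K$ and the quotient map
$A\times S\to A\times P$ are surjective homomorphisms with totally
disconnected kernels. Both intertwine the endomorphisms induced by
$\beta$. Lemmas~\ref{lem:functor} and~\ref{lem:product} give
\[
\Omega(K)\cong\Omega(A\times S)\cong\Omega(A)\oplus\Omega(P),
\]
with $\beta^*$ corresponding to $(\beta|_A)^*\oplus\gamma^*$. By
Theorem~\ref{thm:criterion} and Lemma~\ref{lem:stable}, $\alpha$ has
shadowing if and only if neither $(\beta|_A)^*$ nor $\gamma^*$ has a
unimodular eigenvalue. For the first map this is condition~(1), by
Theorem~\ref{thm:B}. For the second it is condition~(2), by
Proposition~\ref{prop:simple}.
\end{proof}

\end{document}
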